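\documentclass[letterpaper,aps,prc,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\Bs}{B_{\rm src}}
\newcommand{\Br}{B_{\rm res}}
\newcommand{\pT}{p_{\rm T}}
\newcommand{\Dy}{\Delta y}

\begin{document}
\title{Exact Recovery of Balance Functions from a Limited Rapidity Acceptance\\
in Systems with Net Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine whether balance functions can be recovered outside the rapidity acceptance of an experiment. We show that they can, exactly, in any boost-invariant system of sources whose rest-frame emission is isotropic or has bounded multipole order. No knowledge of the flow, temperature, source masses, or decay dynamics is needed. Explicit pair weights, confined to an arbitrarily narrow rapidity window, give the balance function at all rapidity separations for particles above any transverse momentum threshold. The same weights cancel the long-range net-charge component, for each trigger charge separately, provided it is flat across the window. For isotropic sources we also obtain a closed inversion formula, and a weighted integral that equals the full-acceptance integral in every rapidity window. Uniqueness of the recovery extends to balancing charges separated in rapidity with unknown exponential profiles.
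\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Balance functions (BFs) locate in momentum space the particles that compensate the charge of a given hadron~\cite{Bass,Jeon}. Their widths and integrals are used to study when charges are created and which species carry them~\cite{ALICE}. The net charge of the beams and the limited acceptance of detectors both distort these measurements.

Pruneau et al.\ introduced unified balance functions (UBFs), whose full-acceptance integral is unity for any net charge~\cite{UBF}, and studied them with PYTHIA8 in Ref.~\cite{Source}. Two difficulties remained. First, the UBF of a single trigger charge keeps a residual long-range component. Second, about 10\% of the charge balance is lost for $|y|<4$ and 45\% for $|y|<1$, and the width is biased as well. Those authors judged a model-independent correction unlikely and regarded the information outside the acceptance as lost.

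Later studies of UBFs rely on event generators~\cite{Mixed,Manea}. The geometric correction of Jeon and Pratt~\cite{Jeon} restores a BF only up to the largest accepted separation, and extrapolations beyond it depend on the assumed shape~\cite{Pruneau19}. Christiansen recently showed with PYTHIA that a midrapidity BF known over the needed range of separations reproduces the acceptance dependence of the net-charge variance $\kappa_2$~\cite{Christiansen}. Other treatments pass a specific model through the acceptance. Examples are cluster models~\cite{Bialas} and thermal or hydrodynamic models with local charge conservation~\cite{BBF,Cheng,Schlichting,Bozek,Parra}.

The closest precedent for our approach is due to Pratt and Cheng~\cite{PrattCheng}. They noted that pairs emitted thermally from a common source have an isotropic relative momentum whatever the flow, and cautioned that a dependence on flow returns in a finite acceptance. They also gave a subtraction for net charge, valid when the surplus charges are uncorrelated.

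This work has two aims: (1) to obtain the BF at all rapidity separations from a narrow acceptance and (2) to remove the residual net-charge component without a control region at large separation. We achieve both with formulas that hold simultaneously for all boost-invariant systems of local sources with a given bound on their anisotropy. Within this class, the longitudinal information is not lost: it is contained in the accepted pairs of higher transverse momentum ($\pT$). Some restriction on the class is unavoidable, as we also show. Because $\kappa_2$ is fixed by the BF~\cite{Jeon,Pruneau19}, the results also give the contribution of these sources to $\kappa_2$ in windows wider than the detector.

Section~\ref{sec:model} defines the class of systems, and Sec.~\ref{sec:wave} derives a wave equation obeyed by their BFs. Section~\ref{sec:weights} contains the main result, Eq.~(\ref{eq:main}), and the inversion formula, Eq.~(\ref{eq:inversion}). The sum rule for a limited acceptance, Eq.~(\ref{eq:sumrule}), is obtained in Sec.~\ref{sec:integrals}. Section~\ref{sec:impact} treats separated charges and the limits of the method, and Sec.~\ref{sec:summary} summarizes. All results are analytical.

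\section{Emission Model -- Local Sources}
\label{sec:model}

We use the species notation of Ref.~\cite{Source}. Particle 2 is the trigger and particle 1 its associate. Both are identified and have masses $m_1,m_2>0$. Densities are taken with respect to $dy\,d^2\pT$, and $C_2=\rho_2-\rho_1\rho_1$. For a boost-invariant system, the differential UBF is
\begin{equation}
B(\vec p_{{\rm T}1},\vec p_{{\rm T}2},\Dy)=\frac{C_2^{\alpha\bar\beta}-C_2^{\bar\alpha\bar\beta}}{dN^{\bar\beta}/dy}.
\label{eq:B}
\end{equation}
Everything below applies separately to the conjugate function $B^{\bar\alpha\beta}$. We average $B$ over the common azimuth and over the signs of $\Dy$ and $\Delta\varphi$. An \emph{observable} $O$ is a function of $p_{{\rm T}1}$, $p_{{\rm T}2}$, $|\Delta\varphi|$, and $|\Dy|$. We write $d\Gamma=d^2p_{{\rm T}1}\,d^2p_{{\rm T}2}\,d\Dy$.

A detector covering $|y|<y_0$ records $B$ times the known factor $1-|\Dy|/2y_0$~\cite{Jeon}. It thus measures $B$ in the region
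\begin{equation}
\Omega:\qquad |\Dy|<2y_0,\qquad p_{{\rm T}i}>p_{{\rm T}i,\min}\ge 0 .
\end{equation}
Upper cuts on $\pT$ are discussed in Sec.~\ref{sec:impact}.

Let an event consist of sources $a$, such as resonances, clusters, or fluid cells, that emit independently once their parameters are given. Denote their single and pair densities by $f_a^\alpha$ and $f_a^{\alpha\beta}$. Then $B=\Bs+\Br$, with
\begin{align}
\frac{dN^{\bar\beta}}{dy}\,\Bs&=\Big\langle\sum_a\big(f_a^{\alpha\bar\beta}-f_a^{\bar\alpha\bar\beta}\big)\Big\rangle,\\
\frac{dN^{\bar\beta}}{dy}\,\Br&=\Big\langle\sum_{a\ne a'}\big(f_a^{\alpha}-f_a^{\bar\alpha}\big)f_{a'}^{\bar\beta}\Big\rangle-\big(\rho_1^\alpha-\rho_1^{\bar\alpha}\big)\rho_1^{\bar\beta}.
\end{align}
The balancing partners are described by $\Bs$, which is the function we wish to recover. The residual $\Br$ vanishes if each source emits $\alpha$ and $\bar\alpha$ with equal spectra, but not in general when there is net charge.

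We assume that $\Br$ does not depend on $\Dy$ within $\Omega$. Its size and its dependence on the transverse momenta are arbitrary. This holds, for instance, if sources are placed uniformly and independently in rapidity for given volume, flow, and amount of stopped charge, however these fluctuate together. The nominal BF of Ref.~\cite{Bass} differs from Eq.~(\ref{eq:B}) by another flat term and is therefore covered too.

Consider next a source with four-velocity $u$. In its rest frame, a pair is specified up to a rigid rotation by
\begin{equation}
E_1=u\cdot p_1,\qquad E_2=u\cdot p_2,\qquad \sigma=p_1\cdot p_2 ,
\end{equation}
where $\sigma$ is equivalent to the invariant mass. We say that the source has \emph{rank} $S$ if, for each $(E_1,E_2,\sigma)$, the dependence of the pair density on orientation is a polynomial $R$ of degree at most $S$ in the components of the two momenta. A system of such sources has
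\begin{equation}
\int d\Gamma\,\Bs\,O=\int d\nu\;\langle R\,O\rangle_{u,E_1,E_2,\sigma}.
\label{eq:class}
\end{equation}
The brackets denote the average over rigid rotations in the rest frame, and $R$ may have either sign. The distribution $\nu$ of $(u,E_1,E_2,\sigma,R)$ is arbitrary and unknown. We require only that $\Bs$ be an ordinary function and that $\int d\nu\,\langle|R|(1+p_{{\rm T}1}+p_{{\rm T}2})^n\rangle$ be finite for all $n$. The $\pT$ moments of $|\Br|$ in $\Omega$ are also assumed finite.

This class contains the usual descriptions of local charge conservation.
\begin{itemize}
\item Unpolarized resonances and clusters have $S=0$, for any number of daughters, any matrix element, and any decay chain. So do isotropic canonical or microcanonical fireballs.
\item Pairs emitted from one cell with the Cooper--Frye~\cite{CF} weight $(d\Sigma\cdot p_1)(d\Sigma\cdot p_2)f_1(E_1)f_2(E_2)$ have $S=2$. Quadratic shear corrections for both particles give $S\le6$.
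\item Polarized resonances, and the feed-down from any of these sources, have finite rank. Indeed, decays commute with rotations and cannot raise the multipole order. A multipole of order $J$ has degree $J$ in the axes of the frame built from $\vec p_1$, $\vec p_2$, and $\vec p_1\times\vec p_2$, and hence degree at most $2J$ in the momenta.
\end{itemize}

\section{Basic Relation Between Longitudinal and Transverse Correlations}
\label{sec:wave}

We describe a pair by $\sigma$ and by $X=p_{{\rm T}1}^2$, $Y=p_{{\rm T}2}^2$, and $Z=\vec p_{{\rm T}1}\cdot\vec p_{{\rm T}2}$. With $M=m_{{\rm T}1}m_{{\rm T}2}$, one has $\sigma=M\cosh\Dy-Z$. Define
\begin{equation}
\T=\begin{pmatrix}X&Z\\Z&Y\end{pmatrix},\qquad
\Lm=\T+\begin{pmatrix}m_1^2&\sigma\\ \sigma&m_2^2\end{pmatrix}
=\begin{pmatrix}m_{{\rm T}1}^2&M\cosh\Dy\\ M\cosh\Dy&m_{{\rm T}2}^2\end{pmatrix},
\end{equation}
and
\begin{equation}
b=|\vec p_{{\rm T}1}\times\vec p_{{\rm T}2}|,\qquad \ell=M\sinh|\Dy|,\qquad \Lambda=\sqrt{\sigma^2-m_1^2m_2^2}.
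\end{equation}
Then $\det\T=b^2$, $\det\Lm=-\ell^2$, and $\det(\Lm-\T)=-\Lambda^2$. Inequalities between matrices are meant in the sense of quadratic forms. The interior of the physical region is $\mathcal P=\{\T>0,\ \sigma+Z>M\}$. Since $|dZ|=b\,|d\Delta\varphi|$ and $|d\sigma|=\ell\,|d\Dy|$, the measure on $\mathcal P$ is
\begin{equation}
d\Gamma=\frac{2\pi}{b\,\ell}\,d^3\T\,d\sigma,\qquad d^3\T=dX\,dY\,dZ .
\label{eq:measure}
\end{equation}

We use the operator
\begin{equation}
\Box=4\,\partial_X\partial_Y-\partial_Z^2\qquad(\sigma\ \text{fixed}).
\end{equation}
This is the wave operator in $2+1$ dimensions, with time $(X+Y)/2$ and space coordinates $(X-Y)/2$ and $Z$. Its future cone is $\T\ge0$. On azimuthally symmetric functions it is proportional to $\vec\nabla_{{\rm T}1}\times\vec\nabla_{{\rm T}2}$, the operator that John found to characterize line integrals~\cite{John}. Let $\mathsf A$ be $\T$ or $\Lm$, let $d=\det\mathsf A$, and let $D_{\mathsf A}$ generate dilations of $\mathsf A$. Direct differentiation gives
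\begin{equation}
\Box\,[f(d)\,U]=f\,\Box U+4f'\,D_{\mathsf A}U+(6f'+4d\,f'')\,U .
\label{eq:product}
\end{equation}

We now show that \emph{every system of rank $S$ satisfies}
\begin{equation}
\Box^{\,k+1}\Bs=0\quad\text{in }\mathcal P,\qquad k=\lfloor S/2\rfloor .
\label{eq:wave}
\end{equation}
No smoothness of $\Bs$ is assumed. By Eq.~(\ref{eq:measure}), the meaning of Eq.~(\ref{eq:wave}) is that
\begin{equation}
\int d\Gamma\,\Bs\;b\,\ell\;\Box^{\,k+1}\Phi=0
\label{eq:weak}
\end{equation}
for every smooth $\Phi$ with compact support in $\mathcal P$.

First take the special pair density
\begin{equation}
f=R(p_1,p_2)\,e^{-u\cdot P-c\sigma},\qquad P=a_1p_1+a_2p_2,\qquad a_1,a_2,c>0 .
\label{eq:thermal}
\end{equation}
Let $\bar f$ be its integral over longitudinal boosts, averaged over azimuthal rotations and over reflections of the spatial axes. Apart from the factor $e^{-c\sigma}$, it is a polynomial of degree at most $S$ in $q=p_2$, with coefficients smooth in $P$. Evaluate it in the frame where $P_y=P_z=0$ and $P_x>0$. By reflection symmetry, it is there a polynomial in $q_0$, $q_x$, $q_y^2$, and $q_z^2$. Introduce
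\begin{equation}
t=P_{\rm T}^2=a_1^2X+2a_1a_2Z+a_2^2Y>0,\qquad v=\vec P_{\rm T}\cdot\vec q_{\rm T}=a_1Z+a_2Y .
\end{equation}
In that frame,
\begin{equation}
q_x=\frac{v}{\sqrt t},\qquad q_0=\frac{v+P\cdot q}{\sqrt{t+P^2}},\qquad q_y^2=Y-q_x^2,\qquad q_z^2=q_0^2-Y-m_2^2 ,
\end{equation}
and the invariants $P^2$ and $P\cdot q$ depend on $\sigma$ only. In the coordinates $(t,v,Y)$ we therefore have
\begin{equation}
\bar f=\sum_{i+2j\le S}h_{ij}(t,\sigma)\,v^iY^j,\qquad
\Box=a_1^2\,\big(4\,\partial_t\partial_Y-\partial_v^2\big).
\end{equation}
Each application of $\Box$ lowers $i+2j$ by two, so $\Box^{k+1}\bar f=0$. For $S=0$, the function $\bar f$ is the familiar blast-wave product $I_0K_0$~\cite{SSH}, evaluated at the momentum $P$.

To pass to general sources, fix $u$, $R$, and $\Phi$, and set
\begin{equation}
F(E_1,E_2,\sigma)=\big\langle R\;b\,\ell\,\Box^{k+1}\Phi\big\rangle_{u,E_1,E_2,\sigma}.
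\end{equation}
This function is continuous and polynomially bounded. The invariant two-particle phase space is $8\pi^2dE_1dE_2\,d\sigma$ times the normalized measure on rotations. Integrating $f\,b\,\ell\,\Box^{k+1}\Phi$ over it gives
\begin{equation}
8\pi^2\int dE_1dE_2\,d\sigma\;e^{-a_1E_1-a_2E_2-c\sigma}F
=2\pi\int d^3\T\,d\sigma\;\Phi\;\Box^{k+1}\bar f=0 .
\end{equation}
This holds for all $a_1,a_2,c>0$, so $F=0$ by the uniqueness of Laplace transforms. Integration with respect to $\nu$ yields Eq.~(\ref{eq:weak}).

\section{Weighted Balance Functions}
\label{sec:weights}

We solve Eq.~(\ref{eq:wave}) with the Riesz kernels~\cite{Riesz}
\begin{equation}
G_k(\T)=\frac{(\det\T)^{k-1/2}}{4\pi\,(2k)!}\quad\text{for }\T>0,\qquad G_k=0\quad\text{otherwise}.
\end{equation}
They satisfy $\Box^{k+1}G_k=\delta(X)\delta(Y)\delta(Z)$. Here $G_0$ is the standard retarded Green function, and $\Box G_k=G_{k-1}$ follows from Eq.~(\ref{eq:product}).

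Let $O$ be a smooth observable with compact support in the part of $\mathcal P$ above the $\pT$ thresholds. It may, for example, select a bin of $\Dy$ far outside the acceptance. Choose any $0<\delta<2y_0$ and any smooth function $\chi(|\Dy|)$ that vanishes near zero and equals one for $|\Dy|\ge\delta$. Define
\begin{align}
\Psi(\T,\sigma)&=\int_{-\infty}^{\sigma}d\sigma'\int d^3\T'\;G_k(\T-\T')\,\frac{O}{b\,\ell}(\T',\sigma'),\\
w_O&=O-b\,\ell\;\partial_\sigma\Box^{\,k+1}(\chi\Psi).
\label{eq:wO}
\end{align}
The weight $w_O$ depends only on $O$, $\chi$, $k$, and the two masses. Our main result is that \emph{$w_O$ vanishes outside $\Omega$ and, for every system of rank $S\le2k+1$ and every flat residual,}
\begin{equation}
\boxed{\ \int_{\text{all }\Dy}d\Gamma\,\Bs\,O=\int_\Omega d\Gamma\,B\,w_O\ }
\label{eq:main}
\end{equation}
Since $O$ is arbitrary, the measured $B$ determines $\Bs$ above the thresholds at all $\Dy$, and with it the integral and the width.

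The derivation has three steps. We first find the support of $w_O$. By construction, $b\,\ell\,\partial_\sigma\Box^{k+1}\Psi=O$, so that
\begin{equation}
w_O=b\,\ell\;\partial_\sigma K,\qquad K=\Box^{k+1}\big[(1-\chi)\Psi\big].
\label{eq:K}
\end{equation}
Hence $w_O=0$ for $|\Dy|\ge\delta$. Moreover, $\Psi$ vanishes unless $\T\ge\T'$ for some $\T'$ in the support of $O$. This inequality implies $X\ge X'$ and $Y\ge Y'$. Only transverse momenta at least as large as those selected by $O$ are therefore used, and $w_O$ is supported in $\Omega$.

We next show that $\Br$ drops out. At fixed $\T$ one has $d\sigma=\ell\,d|\Dy|$. By Eq.~(\ref{eq:K}), $\int d\Dy\,w_O$ is then $2b$ times the change of $K$ between $\Dy=0$ and $|\Dy|=\delta$. At the upper end $K=0$. At the lower end $K=\Box^{k+1}\Psi=\int_{-\infty}^\sigma d\sigma'\,O/(b\,\ell)$, which vanishes because $O$ is supported in $\mathcal P$. Thus $\int d\Dy\,w_O=0$, and $\int_\Omega d\Gamma\,\Br\,w_O=0$.

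Finally, consider $\Phi=\partial_\sigma(\chi\Psi)=\chi\,\partial_\sigma\Psi+\Psi\,\partial_\sigma\chi$. On its support, $|\Dy|$ and the eigenvalues of $\T$ are bounded away from zero. In the first term $\sigma$ is bounded, and in the second $|\Dy|\le\delta$. Multiplication by a smooth cutoff at large $X+Y$ therefore gives compact support in $\mathcal P$, and Eq.~(\ref{eq:weak}) applies. On this support, $b\,\ell$ and all derivatives of $\Phi$ grow at most as powers of $X+Y$. All $\pT$ moments of $|\Bs|$ are finite, so the cutoff can be removed by dominated convergence. This gives $\int d\Gamma\,\Bs\,(O-w_O)=0$ and completes the proof of Eq.~(\ref{eq:main}).

The right side of Eq.~(\ref{eq:main}) is a sum over accepted pairs with a fixed weight of polynomial growth. It involves no fit and no differentiation of data.

For $S\le1$, the BF can also be written in closed form. Here we take $\Bs$ to be smooth and, with its derivatives, rapidly decreasing at large $\pT$ and $|\Dy|$. Let $B_0(\mu_1,\mu_2,\sigma)$ be its value at $\Dy=0$ for transverse masses $\mu_i$, the azimuthal separation being fixed by $Z=\mu_1\mu_2-\sigma$. Then, \emph{for any transverse flow,}
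\begin{equation}
\Bs=\mathcal R[B_0]\equiv-\frac1\pi\int_{-\infty}^{\infty}d\eta\int_1^\infty\frac{r\,dr}{\sqrt{r^2-1}}\;
\frac{\partial}{\partial r}\Big[r\,B_0(r\varepsilon_1,r\varepsilon_2,\sigma)\Big],
\label{eq:inversion}
\end{equation}
where $\varepsilon_i=m_{{\rm T}i}\cosh(y_i-\eta)$.

To derive this, fix $\sigma$ and consider $U=\Bs\,\theta(-\det\Lm)$ in the region $\T>0$. Equations~(\ref{eq:product}) and (\ref{eq:wave}), with $x\,\delta'(x)=-\delta(x)$, give
\begin{equation}
\Box U=-\big[(4D_{\Lm}+2)\Bs\big]\,\delta(\det\Lm).
\end{equation}
The surface $\det\Lm=0$ is the slice $\Dy=0$, on which $\Lm=\mu\mu^{\top}$. There, $2D_{\Lm}=\mu\cdot\partial_\mu$ and $d^3\T\,\delta(\det\Lm)=2\,d\mu_1d\mu_2$. Since $U$ decreases rapidly in the future cone of any point, it is given by the advanced solution
\begin{equation}
U(\T)=\int d^3\T'\,G_0(\T'-\T)\,\Box U(\T')
=-\frac1\pi\int_{\mu\mu^{\top}>\Lm}d\mu_1d\mu_2\,\frac{(1+\mu\cdot\partial_\mu)B_0}{\sqrt{\det(\mu\mu^{\top}-\Lm)}} .
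\label{eq:advanced}
\end{equation}
Now $\Lm=p^0p^{0\top}-p^zp^{z\top}$, where $p^0$ and $p^z$ are the columns of energies and longitudinal momenta of the pair. For $\Dy\ne0$, expand $\mu=\xi^0p^0-\xi^zp^z$. Then $\det(\mu\mu^{\top}-\Lm)=\ell^2[(\xi^0)^2-(\xi^z)^2-1]$ and $d\mu_1d\mu_2=\ell\,d\xi^0d\xi^z$. The domain of integration is $(\xi^0,\xi^z)=r(\cosh\eta,\sinh\eta)$ with $r>1$, for which $\mu_i=r\varepsilon_i$. Equation~(\ref{eq:advanced}) thus becomes Eq.~(\ref{eq:inversion}).

In the presence of net charge, $B_0$ is not directly measured. However, $\partial_\sigma$ at fixed $\T$ commutes with $\Box$ and annihilates $\Br$. We may therefore apply Eq.~(\ref{eq:inversion}) to $\partial_\sigma\Bs=\partial_{\Dy}\Bs/(M\sinh\Dy)$ and integrate from infinite separation:
\begin{equation}
\Bs(\Dy)=-M\int_{|\Dy|}^\infty dx\,\sinh x\;\mathcal R[H_0](x),\qquad
H_0=\frac1M\,\frac{\partial^2B}{\partial\Dy^2}\bigg|_{\Dy=0}.
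\label{eq:curvature}
\end{equation}
The derivative and the $x$ integral are taken at fixed transverse momenta. The curvature of the measured BF at $\Dy=0$ thus determines all of $\Bs$, and $\Br=B-\Bs$ follows by subtraction.

\section{Balance Function Integrals in a Limited Acceptance}
\label{sec:integrals}

Let $I=\int d\Gamma\,\Bs$ be the full-acceptance integral. A source of charge $Q_a$ that emits a negative trigger leaves a charge $1+Q_a$ in its other particles. The sum of $I$ over the associate species $\alpha$ is therefore unity for neutral sources. The ordinary integral in $|y|<y_0$ misses the amount $\int d\Gamma\,\Bs\min(1,|\Dy|/2y_0)$, which decreases only as $1/y_0$.

We show that, \emph{for $S\le1$ and full $\pT$ coverage, a weighted integral has no such deficit in any window:}
\begin{equation}
I=\int_{|\Dy|<\delta}d\Gamma\,\Bs\,W .
\label{eq:sumrule}
\end{equation}
With $\Theta=\arctan[b/(\Lambda+\ell)]$ and $\chi$ as before, the weight is
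\begin{equation}
W=1-\chi+\frac{\chi'}{M^2}\,
\frac{(\Lambda+\ell)\big[(\Lambda^2+\ell^2+b^2)M\cosh\Dy-2\sigma\ell^2\big]}{(\Lambda+\ell)^2+b^2}
-\frac{\chi''}{M^2}\,b\,\ell\,\Theta .
\label{eq:W}
\end{equation}
It is bounded, because $b$, $\ell$, $\Lambda$, and $\sigma$ are at most constant multiples of $M$ for $|\Dy|\le\delta$. If $\Br\ne0$, it is first subtracted as described in Sec.~\ref{sec:weights}.

The derivation rests on the identity $b\,\ell\,\Box\Theta=1$. Write $\{f,g\}=2f_Xg_Y+2f_Yg_X-f_Zg_Z$. The three determinants listed in Sec.~\ref{sec:wave} give
\begin{equation}
\{b,b\}=1,\quad \{\ell,\ell\}=-1,\quad \{b,\ell\}=\frac{\ell^2-b^2-\Lambda^2}{2b\,\ell},\quad
\Box b=\frac2b,\quad \Box\ell=-\frac2\ell .
\end{equation}
For a function $F(b,\ell)$, the chain rule then yields
\begin{equation}
b\,\ell\,\Box F=b\,\ell\,(F_{bb}-F_{\ell\ell})+(\ell^2-b^2-\Lambda^2)F_{b\ell}+2\ell F_b-2bF_\ell .
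\end{equation}
If $F={\rm Im}\,h(z)$ with $h$ analytic in $z=\ell+ib$, the right side equals ${\rm Re}\,[(z^2-\Lambda^2)h']'$. The choice $h=\ln(z+\Lambda)$ gives $F=\Theta$ and proves the identity.

We next verify that $W=1-b\,\ell\,\Box(\chi\Theta)$. In the coordinates $(m_{{\rm T}1},m_{{\rm T}2},\Dy>0)$ at fixed $\sigma$, with $D_i=m_{{\rm T}i}\,\partial/\partial m_{{\rm T}i}$,
\begin{equation}
M^2\,\Box=\partial_{\Dy}^2-\coth\Dy\,(D_1+D_2)\,\partial_{\Dy}+D_1D_2 .
\end{equation}
Hence $M^2[\Box(\chi\Theta)-\chi\Box\Theta]=\chi''\Theta+\chi'\,V\Theta$, where $V=2\partial_{\Dy}-\coth\Dy\,(D_1+D_2)$. One has $V\ell=0$. The relation
\begin{equation}
\Lambda^2+\ell^2+b^2=2\sigma M\cosh\Dy-m_2^2m_{{\rm T}1}^2-m_1^2m_{{\rm T}2}^2
\end{equation}
then gives $b\,Vb=2\sigma\ell-(\Lambda^2+\ell^2+b^2)\coth\Dy$. Substituting $V\Theta=\Theta_b\,Vb$ reproduces Eq.~(\ref{eq:W}).

It remains to justify the choice $\Phi=\chi\Theta$ in Eq.~(\ref{eq:weak}). Multiply $\chi\Theta$ by a cutoff at large $X+Y$ and by a smooth $\gamma(\sigma)$ with compact support in $\sigma>m_1m_2$, and call the product $U$. Let $f(x)$ be smooth, zero for $x\le1$, and one for $x\ge2$. Then $f(b^2/\epsilon)\,U$ has compact support in $\mathcal P$.

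The function $U$ is $b$ times a smooth function, and $D_{\T}b=b$. By Eq.~(\ref{eq:product}), the terms of $b\,\ell\,\Box(fU)$ that contain derivatives of $f$ are thus bounded uniformly in $\epsilon$. They are supported in $\epsilon\le b^2\le2\epsilon$, so their integral against $\Bs$ vanishes as $\epsilon\to0$. Removing the cutoff on $X+Y$ as before leaves $\int d\Gamma\,\Bs\,\gamma\,(1-W)=0$. Since $W$ is bounded, we may let $\gamma\to1$. This proves Eq.~(\ref{eq:sumrule}), and shows that it also holds in each bin of invariant mass.

For a smooth, rapidly decreasing BF, one may shrink the window by rescaling $\chi$. Using $\int_0^\infty\chi'dx=-\int_0^\infty x\chi''dx=1$ on each side of $\Dy=0$, we obtain
\begin{equation}
\boxed{\ I=\int d^2p_{{\rm T}1}\,d^2p_{{\rm T}2}\;\Bs\big|_{\Dy=0}\;
\frac{2\,[\Lambda+b\arctan(b/\Lambda)]}{m_{{\rm T}1}m_{{\rm T}2}}\ }
\label{eq:slice}
\end{equation}
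The number of balancing partners at all rapidities is thus a positively weighted count of those at the rapidity of the trigger.

Isotropic two-body decays provide two checks. For a parent at rest and $m_1=m_2$, Eq.~(\ref{eq:W}) reduces to $W=1-\chi+(1-c)\,d\chi/dc$, where $c=|\cos\vartheta|$ and $\vartheta$ is the polar decay angle. Its average over $0<c<1$ is one for every $\chi$.

For a parent with transverse four-velocity $u_{\rm T}$, one has $\ell=\Lambda\sqrt{1+u_{\rm T}^2}\,|\cos\vartheta|$. At $\Dy=0$ one also has $b=\Lambda u_{\rm T}|\sin\psi|$, where $\psi$ is the decay azimuth. Equation~(\ref{eq:slice}) then requires
\begin{equation}
\int_0^{2\pi}\frac{d\psi}{2\pi}\,\big[1+u_{\rm T}\sin\psi\,\arctan(u_{\rm T}\sin\psi)\big]=\sqrt{1+u_{\rm T}^2}.
\end{equation}
This is true: both sides are analytic, and in both the coefficient of $u_{\rm T}^{2n}$ is $(-1)^{n-1}\binom{2n}{n}/[4^n(2n-1)]$.

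\section{Impact of Charge Separation and Other Limitations}
\label{sec:impact}

Charges created early can be emitted from cells at different rapidities. As in blast-wave studies~\cite{PrattCheng}, we describe this by convolving a local BF $A$, of the form of Eq.~(\ref{eq:class}), with a distribution $g$ of rapidity separations. For $g(x)=e^{-|x|/\lambda}/2\lambda$, one has
\begin{equation}
\big(1-\lambda^2\partial_{\Dy}^2\big)B=A+\Br\quad\text{in }\Omega .
\label{eq:lambda}
\end{equation}
Here and below, $\partial_{\Dy}$ is taken at fixed transverse momenta. For a given $\lambda$, Eq.~(\ref{eq:main}) thus recovers $A$, and hence $g*A$, at all $\Dy$.

Uniqueness does not require that $\lambda$, or even the rank, be known. Suppose that
\begin{equation}
B=\Br+\sum_j g_j*A_j ,
\label{eq:general}
\end{equation}
where the sum is finite and each $A_j$ has finite rank. Let each $g_j$ be a finite combination of $\delta(x)$ and terms $|x|^ne^{-|x|/\lambda}$, with integers $n\ge0$ and any $\lambda>0$. Let $\Br$ be, within $\Omega$, a polynomial in $\Dy$ whose coefficients depend on the transverse momenta. Then \emph{$B$ in $\Omega$ determines $\sum_jg_j*A_j$ above the thresholds at all $\Dy$.}

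To see this, note that
\begin{equation}
\partial_{\Dy}^2=\big[(\sigma+Z)^2-(X+m_1^2)(Y+m_2^2)\big]\partial_\sigma^2+(\sigma+Z)\,\partial_\sigma
\end{equation}
has polynomial coefficients of degree at most two. Each commutator with $\Box$ lowers this degree, so the third one vanishes. Consequently, $\Box^nA=0$ implies $\Box^{n+2}\partial^2_{\Dy}A=0$.

Now take two representations of the form (\ref{eq:general}) that agree in $\Omega$. Let $D$ be the difference of their convolution sums, and absorb the signs in the $A_j$. The Fourier transforms of the $g_j$ are even rational functions. There is therefore a nonzero polynomial $\Pi$ such that $\Pi(\partial^2_{\Dy})$ annihilates both residuals in $\Omega$ and
\begin{equation}
\Pi(\partial_{\Dy}^2)\,D=\sum_j\Pi_j(\partial_{\Dy}^2)\,A_j
\end{equation}
for some polynomials $\Pi_j$. This distribution vanishes in $\Omega$ and is annihilated by a power of $\Box$. The proof of Eq.~(\ref{eq:main}) applies to it, because the extra derivatives can be moved onto the smooth weights. It therefore vanishes at all $\Dy$ above the thresholds. Since $D$ is integrable in $\Dy$, its Fourier transform $\hat D(\omega)$ is continuous. The equation $\Pi(-\omega^2)\hat D=0$ then gives $D=0$. This proves uniqueness; we make no claim of stability when the profiles are unknown.

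The sum rule also tests for charge separation. For Boltzmann pairs from one cell at temperature $T$, the $\Dy$ dependence at fixed transverse momenta is $K_0\big(\sqrt{1+u_{\rm T}^2}\,M_{\rm T}/T\big)$, with $M_{\rm T}^2=m_{{\rm T}1}^2+m_{{\rm T}2}^2+2M\cosh\Dy$. This decreases strictly with $|\Dy|$. Convolution with any probability distribution other than $\delta(x)$ thus lowers the BF at $\Dy=0$ while preserving its integral. For such neutral pairs, the right side of Eq.~(\ref{eq:slice}), summed over $\alpha$, equals one if there is no separation and is smaller otherwise, whatever the flow and temperature.

We finally consider what the method cannot do.

\emph{Unrestricted sources.} Poisson-distributed neutral pairs whose members are always more than $2y_0$ apart look like independent particles in the acceptance, whatever their separation. No correction can thus hold for all conceivable systems, and in this sense the conclusion of Ref.~\cite{Source} stands. String fragmentation, Gaussian separation profiles, and partners emitted with different transverse flow are not in general of the forms treated here. We do not claim that the formulas are exact for them, or for PYTHIA8.

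\emph{Transverse momentum cuts.} A lower threshold does not affect the recovery above it. Pairs below it cannot be recovered, since a slow source with a small decay momentum is invisible. An upper cut truncates the right side of Eq.~(\ref{eq:main}), with an error that falls faster than any power of the cut. Some such error is unavoidable: a very heavy parent at rest produces moderate $\pT$ only at large $\Dy$.

\emph{Boost invariance.} Suppose that sources symmetric under longitudinal reflection have a common rapidity profile $n(\eta)$, with $n(0)=1$. A pair at mean rapidity zero is then weighted by $n(-\bar y)$, where $\bar y$ is its mean rapidity relative to its source. The term linear in $\bar y$ cancels by reflection. The error on $\int d\Gamma\,\Bs\,w_O$ is thus at most $\frac12\sup|n''|\int d\nu\,\langle|R\,w_O|\,\bar y^2\rangle$.

\emph{Statistics.} The weights grow as $\delta$ decreases or $k$ increases. We have not evaluated the precision attainable with existing data, and a wide acceptance remains an advantage.

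\section{Summary}
\label{sec:summary}

We studied BFs in boost-invariant systems of local sources with bounded anisotropy and otherwise arbitrary flow, spectra, and decays. At fixed pair mass, these BFs obey a wave equation that carries information from equal rapidities and high $\pT$ to large rapidity separations and lower $\pT$.

Within this class, this removes the two rapidity-related difficulties found in Ref.~\cite{Source}. The weights of Eq.~(\ref{eq:wO}) recover the BF at every $\Dy$ from any rapidity window, above any $\pT$ threshold. They also cancel a flat net-charge residual for each trigger charge separately. For isotropic sources, Eqs.~(\ref{eq:inversion}) and (\ref{eq:curvature}) give the BF in closed form. With full $\pT$ coverage, Eqs.~(\ref{eq:sumrule}) and (\ref{eq:slice}) replace the $1/y_0$ convergence of the BF integral by an exact equality in every window. The recovery remains unique for unknown exponential separation profiles and polynomial residuals.

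These results use the joint dependence of the BF on $p_{{\rm T}1}$, $p_{{\rm T}2}$, $\Delta\varphi$, and $\Dy$. The weights should therefore be applied pair by pair, before the transverse momenta are integrated out.

\begin{thebibliography}{99}
\bibitem{Bass} S.~A.~Bass, P.~Danielewicz, and S.~Pratt, Phys.\ Rev.\ Lett.\ {\bf 85}, 2689 (2000).
\bibitem{Jeon} S.~Jeon and S.~Pratt, Phys.\ Rev.\ C {\bf 65}, 044902 (2002).
\bibitem{ALICE} ALICE Collaboration, Phys.\ Lett.\ B {\bf 833}, 137338 (2022).
\bibitem{UBF} C.~Pruneau, V.~Gonzalez, B.~Hanley, A.~Marin, and S.~Basu, arXiv:2209.10420.
\bibitem{Source} C.~Pruneau, V.~Gonzalez, B.~Hanley, A.~Marin, and S.~Basu, ``Effects of Non-Vanishing Net Charge in Balance Functions,'' arXiv:2211.10770.
\bibitem{Mixed} C.~Pruneau et al., arXiv:2403.13007.
\bibitem{Manea} A.~Manea et al., arXiv:2411.11207.
\bibitem{Pruneau19} C.~A.~Pruneau, Phys.\ Rev.\ C {\bf 100}, 034905 (2019).
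\bibitem{Christiansen} P.~Christiansen, arXiv:2610.37829.
\bibitem{Bialas} A.~Bialas, Phys.\ Lett.\ B {\bf 579}, 31 (2004); arXiv:1102.2397.
\bibitem{BBF} P.~Bo\.zek, W.~Broniowski, and W.~Florkowski, arXiv:nucl-th/0310062.
\bibitem{Cheng} S.~Cheng et al., Phys.\ Rev.\ C {\bf 69}, 054906 (2004).
\bibitem{Schlichting} S.~Schlichting and S.~Pratt, arXiv:1009.4283.
\bibitem{Bozek} P.~Bo\.zek and W.~Broniowski, arXiv:1204.3580.
\bibitem{Parra} J.~Parra, R.~Poberezhniuk, V.~Koch, C.~Ratti, and V.~Vovchenko, Phys.\ Rev.\ Lett.\ {\bf 135}, 242302 (2025).
\bibitem{PrattCheng} S.~Pratt and S.~Cheng, Phys.\ Rev.\ C {\bf 68}, 014907 (2003).
\bibitem{CF} F.~Cooper and G.~Frye, Phys.\ Rev.\ D {\bf 10}, 186 (1974).
\bibitem{John} F.~John, Duke Math.\ J.\ {\bf 4}, 300 (1938).
\bibitem{SSH} E.~Schnedermann, J.~Sollfrank, and U.~Heinz, Phys.\ Rev.\ C {\bf 48}, 2462 (1993).
\bibitem{Riesz} M.~Riesz, Acta Math.\ {\bf 81}, 1 (1949).
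\end{thebibliography}

\end{document}
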